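# Relativistic observables in the satellite-to-satellite range of a GRACE-type pair that are free from all the zonal harmonics

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate which effects of General Relativity (GR) on the range between two Earth satellites can be distinguished from errors in the initial conditions and in the geopotential. For a pair flying near a closed polar orbit, we construct two angles $\Psi_1,\Psi_2$ from the range alone. To first order in the separation, both vanish exactly in Newtonian gravity for every axisymmetric Earth, whatever the size and degree of its zonal harmonics. In every static axisymmetric vacuum spacetime, both equal exactly the geodetic precession per revolution. They are independent of the size and phase of the relative orbit and require no gravity model.

At post-Newtonian order they are $(2\gamma+1)\pi\epsilon$ and $(2+2\gamma-\beta)\pi\epsilon$, with $\epsilon=GM/(c^2a)$. A single link therefore determines both Eddington parameters in principle. At the altitude of GRACE, a relative orbit with amplitudes of 5 km gives a range signal of $\pm87$ mm over 92 d. We also show that the $80\ \mu$m Lense–Thirring signal reported for GRACE is, to leading order, a drift that a $0.6\ \mu$m change of semimajor axis removes. Finite-separation corrections, tesseral harmonics and time-varying gravity still have to be modelled.

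## 1. Introduction

The twin satellites of GRACE (Tapley et al. 2004) measured changes in their mutual distance $\rho$ at the micrometre level, and the laser link of GRACE Follow-On is more precise still (Abich et al. 2019). Iorio (2012) asked whether such data can test GR. Integrating the first post-Newtonian (1PN) equations of motion over one day, he found range shifts of $6000\ \mu$m from the Schwarzschild field and $80\ \mu$m from the Lense–Thirring field. He also left three problems open. The signals might be absorbed when the orbits are fitted. They compete with errors in the zonal harmonics $J_\ell$, which he examined up to $\ell=7$. Finally, the gravity models needed to remove the zonals may themselves carry an "imprint" of GR.

Turyshev et al. (2014) later modelled the laser observable in detail. Xu and Qiang (2016) and Philipp et al. (2016) solved the relativistic equations of relative motion about circular orbits of a spherical Earth. Their main secular effect is a splitting of the radial and out-of-plane frequencies (Shirokov 1973), which is the perigee advance in another form. Newtonian multipoles produce such a splitting too (Idrissov et al. 2026). The same confusion sets the systematic error of about 2%, due mainly to $J_2$, in the measurement of the perigee advance of LAGEOS II (Lucchesi and Peron 2010). Combining elements of several satellites removes a finite number of zonals (Iorio 2006).

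The closest result known to us that holds for all multipoles is the sum rule for the epicyclic frequencies of a circular equatorial orbit (Kluźniak and Rosińska 2013; Vieira et al. 2017). It involves the orbital frequency, which the range does not supply on such an orbit, and it does not cover the non-circular motion of a polar satellite in a zonal field.

Here we solve the three problems for a polar pair, in the limit of small separation. Our tools are classical: the equation for the normal displacement from a periodic orbit (Hill 1886), and Floquet theory, which Burnett and Schaub (2021), among others, have applied to formation flying. The appearance of gyroscopic precession in orbital tidal measurements was discussed by Mashhoon and Theiss (1982). What is new, to our knowledge, is that one range time series determines the rotation of the pair relative to local gyroscopes, exactly and without knowledge of the field.

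Section 2 contains the construction. Section 3 examines the cancellation of the zonals degree by degree and what limits it. Section 4 deals with the propagation of light, and Section 5 summarizes. All numbers are evaluations of analytical formulas; no simulation was performed.

## 2. General relativistic effects in the satellite-to-satellite range

### 2.1 The relative motion

Let satellites A and B fall freely, and let $t$ be the proper time of A. In a frame carried by A with axes fixed by gyroscopes, the position $\boldsymbol\xi$ of B obeys, to first order in the separation,

$$
\ddot{\boldsymbol\xi}=-\mathsf E\,\boldsymbol\xi ,\qquad \rho=|\boldsymbol\xi|. \tag{1}
$$

The tidal tensor $\mathsf E$ is symmetric. In Newtonian gravity $\mathsf E_{ij}=-\partial_i\partial_jU$, and in a metric theory $\mathsf E_{ij}=c^2R_{i0j0}$. Its trace vanishes in vacuum, both in Newtonian gravity and in GR. We treat all these theories together, under three assumptions.

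**(a)** The field is static and axisymmetric, and so is symmetric under reflection in each meridian plane. No north–south symmetry is required. The Earth's spin is considered in Section 2.4.

**(b)** A follows a closed, nearly circular polar orbit of period $P$. The orbit is stable in its plane, with an apsidal advance $\alpha$ per revolution such that $0<|\alpha|<\pi/2$. For the Earth this is the polar frozen orbit (Cook 1966), and $\alpha\simeq-\tfrac32\pi J_2(R/a)^2$, where $R$ is the Earth's radius and $a$ the orbital radius.

**(c)** B has the same energy per unit mass as A, which is the usual no-drift condition. It performs a non-zero in-plane oscillation, smaller than its lead over A in the sense of eq. (9). It is either coplanar with A or has a different inclination, so that the two nodes drift apart.

Each continuous symmetry of the field provides a solution of eq. (1). A shift in time gives $\boldsymbol b=V\boldsymbol e_1$, with $\boldsymbol e_1$ a unit vector along the track. In Newtonian theory $\boldsymbol b$ is the velocity. In a metric theory it is, up to sign, the projection of the static Killing vector on the rest space of A. A rotation about the symmetry axis gives $X\boldsymbol e_3$, where $\boldsymbol e_3$ is normal to the orbital plane and $X$ changes sign over the poles.

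Complete the triad with the outward unit vector $\boldsymbol e_2$. By the reflection symmetry, $\mathsf E_{13}=\mathsf E_{23}=0$ and

$$
\dot{\boldsymbol e}_1=-w\,\boldsymbol e_2,\qquad \dot{\boldsymbol e}_2=w\,\boldsymbol e_1,\qquad \dot{\boldsymbol e}_3=0 . \tag{2}
$$

Thus $w>0$ is the rate at which the direction of motion turns relative to the gyroscopes. The functions $V,X,w$ and the components of $\mathsf E$ in this triad have period $P$. Inserting the two known solutions into eq. (1) gives

$$
\ddot V-w^2V=-\mathsf E_{11}V,\qquad 2w\dot V+\dot wV=\mathsf E_{12}V,\qquad \ddot X=-\mathsf E_{33}X . \tag{3}
$$

Write $\boldsymbol\xi=y\boldsymbol e_1+x\boldsymbol e_2+z\boldsymbol e_3$. Since $\mathsf E$ is symmetric, the Wronskian

$$
\boldsymbol b\cdot\dot{\boldsymbol\xi}-\dot{\boldsymbol b}\cdot\boldsymbol\xi=V^2\frac{d}{dt}\Big(\frac yV\Big)+2wVx
$$

is constant. It is the first variation of the conserved energy, so by (c) it vanishes:

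$$
\frac{d}{dt}\Big(\frac yV\Big)=-\frac{2wx}{V}. \tag{4}
$$

The $\boldsymbol e_2$ component of eq. (1) is

$$
\ddot x-2w\dot y-\dot wy-w^2x=-\mathsf E_{12}\,y-\mathsf E_{22}\,x .
$$

We eliminate $\mathsf E_{12}$ with eq. (3) and $\dot y-\dot Vy/V$ with eq. (4). Together with the $\boldsymbol e_3$ component, this gives

$$
\ddot x+(\mathsf E_{22}+3w^2)\,x=0,\qquad \ddot z+\mathsf E_{33}\,z=0 . \tag{5}
$$

By (b), $x=\operatorname{Re}\tilde x$, where $\tilde x$ is a complex solution with $\tilde x(t+P)=e^{-i\alpha}\tilde x(t)$. Its real and imaginary parts are independent solutions, so $\tilde x$ never vanishes. Because $e^{-i\alpha}\ne1$, there is exactly one function $\tilde y$ with the same multiplier that satisfies

$$
\frac{d}{dt}\Big(\frac{\tilde y}V\Big)=-\frac{2w\tilde x}{V}. \tag{6}
$$

For the motion out of the plane, $z(t+P)-z(t)$ is a solution whose Wronskian with $X$ is zero, so it is a multiple of $X$. The relative motion is therefore

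$$
x=\operatorname{Re}\tilde x,\qquad y=L+\operatorname{Re}\tilde y,\qquad z=q+z_1tX . \tag{7}
$$

Here $L$ is a constant multiple of $V$, the function $q$ has period $P$, and $z_1$ is a constant. A coplanar pair has $z\equiv0$, and a pair with different inclinations has $z_1\ne0$.

### 2.2 Analytical calculation of two observables from the range

Squaring eq. (7) gives

$$
\rho^2=C_0+C_1t+C_2t^2+\operatorname{Re}D_1+\operatorname{Re}D_2, \tag{8}
$$

where

$$
C_0=L^2+\tfrac12\big(|\tilde x|^2+|\tilde y|^2\big)+q^2,\qquad C_1=2z_1qX,\qquad C_2=z_1^2X^2,
$$

$$
D_1=2L\tilde y,\qquad D_2=\tfrac12(\tilde x^2+\tilde y^2).
$$

The $C_j$ have period $P$, while $D_j(t+P)=e^{-ij\alpha}D_j(t)$. The precise form of the size condition in (c) is

$$
0<|\tilde y|<L\quad\text{at all times}. \tag{9}
$$

We now recover the motion from $\rho(t)$ in three steps.

**First step: the coefficients.** The spectrum of $\rho^2$ consists of lines at the frequencies $(2\pi m-j\alpha)/P$, with $m$ an integer and $|j|\le2$. Their positions give $P$ and $\alpha$; a rough knowledge of the orbit serves only to label them. Lines with $j=0$ and $m\neq0$ are present because the oblateness modulates $L$ and, for an inclined pair, because $C_2\propto X^2$.

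At fixed $t$, the sequence $\rho^2(t+kP)$ is a linear combination of

$$
1,\quad k,\quad k^2,\quad e^{\pm ik\alpha},\quad e^{\pm2ik\alpha}.
$$

These sequences are linearly independent for $0<|\alpha|<\pi/2$. The range therefore determines the five functions $C_0,C_1,C_2,D_1,D_2$.

**Second step: the mean separation.** Put $C=C_0$ for a coplanar pair. For an inclined pair put $C=C_0-C_1^2/(4C_2)$, extended by continuity over the poles. In both cases this removes $q^2$. Since $\tilde y=D_1/(2L)$ and $\tilde x^2=2D_2-\tilde y^2$, the quantity $\Lambda=L^2$ satisfies

$$
C=\Lambda+\frac{|D_1|^2}{8\Lambda}+\left|D_2-\frac{D_1^2}{8\Lambda}\right| . \tag{10}
$$

By eq. (9), the true value obeys $\Lambda>|D_1|/2$. Between any two values $\Lambda_1<\Lambda_2$ in this domain, the triangle inequality shows that the right-hand side of eq. (10) increases by at least

$$
(\Lambda_2-\Lambda_1)\left(1-\frac{|D_1|^2}{4\Lambda_1\Lambda_2}\right)>0 .
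$$

Hence eq. (10) has exactly one admissible root at each time. This determines $L$, then $\tilde y$, and then $\tilde x$ up to a constant sign. For an inclined pair, $\sqrt{C_2}$, continued smoothly through its zeros, gives $X$ up to a constant factor.

**Third step: the rotation rate.** Define

$$
w_1=\frac{L}{2|\tilde x|}\left|\frac{d}{dt}\Big(\frac{\tilde y}{L}\Big)\right|,
\qquad
w_2^2=-\frac12\left(\frac{\ddot L}{L}+\frac{\ddot{\tilde x}}{\tilde x}+\frac{\ddot X}{X}\right). \tag{11}
$$

The first needs only the in-plane motion, while the second needs an inclined pair. Equation (6) shows that $w_1=w$. Equations (3) and (5) give

$$
\frac{\ddot L}{L}=w^2-\mathsf E_{11},\qquad \frac{\ddot{\tilde x}}{\tilde x}=-\mathsf E_{22}-3w^2,\qquad \frac{\ddot X}{X}=-\mathsf E_{33}.
$$

Therefore

$$
w_1=w,\qquad w_2^2=w^2+\tfrac12\operatorname{tr}\mathsf E . \tag{12}
$$

Our observables are

$$
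\boxed{\ \Psi_j=2\pi-\int_0^P w_j\,dt,\qquad j=1,2.\ } \tag{13}
$$

They are computed from $\rho(t)$ alone. By eq. (12), they do not depend on any of the five constants that specify the relative orbit. They are also unchanged by constant scale errors in the range or in the clock.

An unknown range bias is identifiable as well when $\alpha/\pi$ is irrational. With a wrong bias $\rho_0$, the function $(\rho+\rho_0)^2$ has the form (8) only if $\rho$ itself does. At a fixed point of the orbit, regard $\rho^2$ as a function of the revolution number $k$ and of the phase of the in-plane oscillation. For an inclined pair it is, away from the poles, a quadratic in $k$ with negative discriminant, so it is not the square of a polynomial. For a coplanar pair, $\rho$ would have to be an affine function of position on the relative ellipse. That would put A at a focus, whereas eq. (9) places A outside the ellipse.

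### 2.3 The values of the observables

In Newtonian gravity the gyroscopes keep fixed directions, and the velocity turns through $2\pi$ along a closed convex orbit. Also $\operatorname{tr}\mathsf E=-\nabla^2U=0$. Hence

$$
\Psi_1=\Psi_2=0\qquad\text{(Newtonian gravity, all zonals, to all orders).} \tag{14}
$$

In a static spacetime, $\boldsymbol e_1$ returns after one revolution to its initial direction relative to the distant stars. Relative to the gyroscopes it has turned through $\int w\,dt$. The gyroscopes have therefore advanced by $2\pi-\int w\,dt$, which is by definition the geodetic precession per revolution, $\Psi_{\rm geo}$. Thus $\Psi_1=\Psi_{\rm geo}$ in any metric theory. In vacuum GR the trace of $\mathsf E$ vanishes, and

$$
\Psi_1=\Psi_2=\Psi_{\rm geo}\qquad\text{(GR, all multipoles, any field strength).} \tag{15}
$$

Equations (13)–(15) are our main result. In particular, no Newtonian zonal field and no choice of initial conditions compatible with (a)–(c) can reproduce the relativistic range.

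In the parameterized post-Newtonian (PPN) formalism, a gyroscope precesses at the rate $(\gamma+\tfrac12)\,\boldsymbol v\times\nabla U/c^2$ (Will 2014). To Newtonian accuracy $\nabla U=\dot{\boldsymbol v}$ and $|\boldsymbol v\times\dot{\boldsymbol v}|=v^2w$, so

$$
\Psi_1=\frac{2\gamma+1}{2c^2}\int_0^Pv^2w\,dt\simeq(2\gamma+1)\pi\epsilon,\qquad \epsilon=\frac{GM}{c^2a}. \tag{16}
$$

By eq. (14), $\Psi_2$ also has no Newtonian part, so its leading term can be computed on a circular orbit about a spherical Earth. Put $n=2\pi/P$. Then $L$ is constant, $X\propto\cos nt$, and $\tilde x\propto e^{i\kappa t}$. The PPN perigee advance (Will 2014) gives

$$
\kappa=n(1-3\nu\epsilon),\qquad \nu=\frac{2+2\gamma-\beta}{3}.
$$

Equation (11) becomes $w_2^2=(\kappa^2+n^2)/2$, whence

$$
\Psi_2\simeq3\pi\nu\epsilon=(2+2\gamma-\beta)\pi\epsilon . \tag{17}
$$

The zonals enter eqs. (16) and (17) only as small relative corrections to the relativistic term. They add nothing independent of $c$. To leading order, the two parameters are

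$$
\gamma=\frac{\Psi_1}{2\pi\epsilon}-\frac12,\qquad \beta=1+\frac{\Psi_1-\Psi_2}{\pi\epsilon}. \tag{18}
$$

### 2.4 The Lense–Thirring effect

Let $\boldsymbol S$ be the Earth's spin and put $\omega_g=2GS/(c^2r^3)$. The gravitomagnetic term of the Lagrangian is $-\omega_g\hat{\boldsymbol S}\cdot(\boldsymbol r\times\boldsymbol v)$. Its acceleration can be written as

$$
\boldsymbol A_{\rm LT}=2\omega_g\hat{\boldsymbol S}\times\boldsymbol v+\dot\omega_g\hat{\boldsymbol S}\times\boldsymbol r+3\omega_g\big[\hat{\boldsymbol S}\cdot(\boldsymbol r\times\boldsymbol v)\big]\frac{\boldsymbol r}{r^2}. \tag{19}
$$

In any zonal field, the first two terms merely rotate the orbit about $\hat{\boldsymbol S}$ through the angle $\int\omega_g\,dt$. For circular orbits of equal radius this rotation is common to both satellites and leaves the range unchanged.

On a circular orbit of inclination $I$, the third term is a constant radial acceleration $f=3\omega_gna\cos I$. If the initial state is held fixed, the orbit in the rotating frame also starts with an along-track velocity change $\delta v=-\omega_ga\cos I$. The resulting along-track drift rate is

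$$
-\frac{2f}{n}-3\,\delta v=-3\omega_ga\cos I .
$$

Iorio (2012) used inclinations of $89.9395^\circ$ and $89.8374^\circ$. With $a=6840$ km and $\omega_g=2.72\times10^{-14}\ {\rm s}^{-1}$, the differential drift is $86\ \mu$m in one day, close to his $80\ \mu$m. It is cancelled by changing one semimajor axis by $2\omega_ga|\Delta\cos I|/n=0.6\ \mu$m. The size of that signal is therefore no indication of its measurability.

The spin does not spoil our observables. Reflection in the orbital plane of A reverses both $\boldsymbol S$ and $z$. The term of first order in $S$ consequently vanishes in the range of a coplanar polar pair. For an inclined pair, it cancels in the average of $\Psi_j$ over two mirror-image formations.

The Lense–Thirring field does contribute if A is on a circular equatorial orbit about a rotating body with north–south symmetry. The equator is then the mirror plane, and the derivation of $w_1=w$ for a coplanar pair is unchanged. The sidereal period $P$ must now come from tracking, because nothing modulates $L$. In this case $\Psi_1$ is the full gyroscopic precession. Adding the standard spin term (Will 2014), its value in GR for a prograde orbit is

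$$
\Psi_1\simeq3\pi\epsilon-\frac{2\pi GS}{c^2a^3n}. \tag{20}
$$

It again has no Newtonian part. The second term is 1.3% of the first at the altitude of GRACE.

### 2.5 Discussion of the obtained results

For $a=6840$ km we have $\epsilon=6.48\times10^{-10}$, $P=5630$ s and $\alpha=-4.4\times10^{-3}$. GR predicts $\Psi_1=\Psi_2=6.1\times10^{-9}$ rad. Equation (8) is well resolved only when the data cover about one apsidal period, $2\pi P/|\alpha|=92$ d, or more.

Let $h$ be the amplitude of the radial oscillation. The first observable resides in the shape of the relative ellipse. At fixed $P$, $\alpha$ and along-track amplitude, GR lowers $w$ by the fraction $3\epsilon/2$. By eq. (4) it raises $h$ by the same fraction, so

$$
\Delta\rho\simeq\frac32\,\epsilon\,\frac{x^2}{\rho}. \tag{21}
$$

About a spherical Earth, the same expression is all that remains of the Schwarzschild signal of a coplanar, drift-free tandem once it is refitted with a Newtonian one. Indeed, the Newtonian mean motion can be set equal to $\kappa$. The only remaining difference is then the axis ratio, $2w/\kappa=2(1+3\epsilon/2)$ instead of 2. For dimensions like those of GRACE, the residual is about 1 nm.

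The second observable is much larger, because it accumulates. As Section 3.1 shows, GR lowers $\kappa$ by $3\epsilon n$ relative to the value that the out-of-plane motion implies in Newtonian theory. Over a span $T$, after its initial phase is refitted, the along-track oscillation is displaced by up to $\pm3\epsilon nTh$. Table 1 collects these values.

**Table 1.** Range signals at $a=6840$ km. Here $Z=a\,\Delta I$, with $\Delta I$ the difference of the inclinations.

| Configuration | Effect | Range signal |
|---|---|---|
| Iorio (2012), initial conditions fixed, 1 d | Schwarzschild | $6000\ \mu$m |
| Iorio (2012), initial conditions fixed, 1 d | Lense–Thirring | $80\ \mu$m |
| Coplanar, $h=0.5$ km, $L=220$ km | $\Psi_1$ | 1 nm |
| Coplanar, $h=20$ km, $L=60$ km | $\Psi_1$ | $7\ \mu$m |
| Inclined, $h=Z=5$ km, $L=100$ km, 92 d | $\Psi_2$ | $\pm87$ mm |

In the last configuration, the out-of-plane amplitude can be arranged to fall from 32 km to 5 km and grow back during the 92 days. This calls for a dedicated formation rather than the one GRACE flew.

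## 3. Aliasing and a-priori "imprint" of the zonals

No gravity model enters eq. (13), so none can transmit an imprint to it. We now check the cancellation independently at first order, and examine how it degrades for a pair of finite size.

### 3.1 The even zonals

Suppose the departures from circular Keplerian motion are small, and let $\langle\cdot\rangle$ denote the average over one revolution. Integration by parts gives $\langle\ddot L/L\rangle=\langle(\dot L/L)^2\rangle$, which is of second order. Writing $\tilde x$ in terms of its modulus and phase gives in the same way

$$
\langle\ddot{\tilde x}/\tilde x\rangle\simeq-(n-\dot\omega)^2,
$$

where $\dot\omega=\alpha/P$ is the perigee rate.

Put $\mathsf E_{33}=n^2+\sigma(t)$ and measure $t$ from an equator crossing. Write $z=a(\Delta I\sin nt-\Delta\Omega\cos nt)$, with $\Delta\Omega$ the difference of the nodes. Averaging the second of eqs. (5) gives

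$$
a\,\Delta\dot\Omega=-\frac{\langle\sigma z\sin nt\rangle}{n},\qquad a\,\Delta\dot I=-\frac{\langle\sigma z\cos nt\rangle}{n}.
$$

Since $X\propto\cos nt$ is periodic, $\langle\sigma\cos^2nt\rangle=\langle\sigma\sin nt\cos nt\rangle=0$. Hence $\Delta I$ is constant and $s\equiv\Delta\dot\Omega/\Delta I=-\langle\sigma\rangle/n$. Linearizing eq. (11), we find

$$
\Psi_2\simeq\frac P2\left(\dot\omega+\frac s2\right). \tag{22}
$$

Both rates are read from the range: $\dot\omega$ from the frequency of $D_1$, and $s$ from $C_1/(2C_2)\simeq\text{const}-\tan(nt)/s$. The Newtonian terms of second order omitted here exceed the relativistic signal. The exact expression (13) accounts for them.

For an even zonal, the Lagrange equations (Kaula 1966) give the secular rates

$$
\dot\Omega_\ell=-K_\ell P_\ell'(\mu)\frac{F_\ell}{\eta},\qquad
\dot\omega_\ell+\mu\dot\Omega_\ell=K_\ell P_\ell(\mu)\frac{\eta}{e}\frac{dF_\ell}{de}. \tag{23}
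$$

Here $P_\ell$ is the Legendre polynomial, $\mu=\cos I$, $\eta=\sqrt{1-e^2}$, $K_\ell=-nJ_\ell(R/a)^\ell P_\ell(0)$, and

$$
F_\ell=\Big\langle\Big(\frac ar\Big)^{\ell+1}\Big\rangle=1+\frac{\ell(\ell+1)}4e^2+\frac{\ell(\ell+1)(\ell+2)(\ell+3)}{64}e^4+\cdots .
$$

For $e\to0$, Legendre's equation $\ell(\ell+1)P_\ell=2\mu P_\ell'-(1-\mu^2)P_\ell''$ turns eq. (23) into

$$
\dot\omega_\ell+2\cos I\,\dot\Omega_\ell+\frac{\sin I}{2}\frac{\partial\dot\Omega_\ell}{\partial I}=0 . \tag{24}
$$

At $I=90^\circ$ the common node rate, which the range cannot see, drops out. What remains is $\dot\omega_\ell+s_\ell/2=0$ for every degree, in agreement with eqs. (14) and (22).

Equation (23) also gives the finite-size correction. Take two orbits with eccentricity $e$ and inclinations $90^\circ\pm\delta$, and put $N=\ell(\ell+1)$. Using

$$
P_\ell(\mu)=P_\ell(0)\left[1-\frac N2\mu^2+\frac{N(N-6)}{24}\mu^4+\cdots\right],
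$$

we obtain, to second order in $e$ and $\delta$,

$$
\frac{\dot\omega_\ell+s_\ell/2}{\dot\omega_\ell}\simeq-\frac{(\ell-1)(\ell-2)}8\,e^2-\frac{2\ell(\ell+1)+17}{6}\,\delta^2 . \tag{25}
$$

Table 2 compares this residual with the error of a test that uses the perigee alone.

**Table 2.** Error in $\nu$ caused by an error of $10^{-10}$ in one zonal, at $a=6840$ km. The last column is the finite-size term (25) with $e=\delta=10^{-3}$.

| $\ell$ | Perigee alone | $\Psi_2$, infinitesimal pair | $\Psi_2$, secular finite-size term |
|---|---|---|---|
| 2 | $3.4\times10^{-2}$ | 0 | $1.6\times10^{-7}$ |
| 4 | $5.5\times10^{-2}$ | 0 | $5.6\times10^{-7}$ |
| 6 | $6.9\times10^{-2}$ | 0 | $1.3\times10^{-6}$ |
| 20 | $8.3\times10^{-2}$ | 0 | $1.5\times10^{-5}$ |
| 50 | $2.5\times10^{-2}$ | 0 | $2.9\times10^{-5}$ |

### 3.2 The odd zonals and other perturbations

The odd zonals make the closed orbit slightly eccentric. They require no separate treatment, since Section 2 did not assume north–south symmetry.

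For a coplanar pair, $\Psi_1$ needs only the reflection symmetry of the field. Consider any small Newtonian potential that is static in inertial space, such as the averaged lunisolar tide. Its even part under the reflection is covered by the proof that $\Psi_1=0$. Its odd part cannot change the range at first order. Rotating tesseral harmonics and other time-dependent fields are not covered and must be modelled or filtered.

Non-gravitational forces set a noise floor, which we estimate for eq. (22). Let $Q_R,Q_T,Q_N$ be the one-sided spectral densities, near the orbital frequency, of the unmodelled differential acceleration in the radial, transverse and normal directions. We assume that the three components are independent and that the orbital phase and $\Delta I$ are followed by the data.

An impulse changes the complex in-plane amplitude by $\delta v_R/n$ and $2\delta v_T/n$, and the out-of-plane amplitude by $\delta v_N/n$. The directions of these changes rotate with the orbit. After a time $T$, a fixed component of the two amplitudes therefore has variance $(Q_R+4Q_T)T/(4n^2)$ and $Q_NT/(4n^2)$, respectively. Dividing the corresponding errors by $hT$ and $ZT$ gives the errors of $\dot\omega$ and $s$. Thus

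$$
\sigma_\nu\simeq\frac{1}{6\epsilon n^2\sqrt T}\left(\frac{Q_R+4Q_T}{h^2}+\frac{Q_N}{4Z^2}\right)^{1/2}. \tag{26}
$$

For the last configuration of Table 1, with $\sqrt Q=10^{-11}\ {\rm m\,s^{-2}\,Hz^{-1/2}}$ on each axis, this is $3\times10^{-4}$. It is the contribution of one error source, not a complete error budget.

## 4. The impact of the time delays on the range

In geocentric coordinates the light time contains the Shapiro and gravitomagnetic delays, together with kinematic and clock corrections. None of them has to be added to the preceding results, because eq. (1) is written in terms of proper distance and proper time.

Let A measure the round-trip proper time of a signal reflected by B, and assign $c/2$ times this interval to its midpoint. In flat spacetime this is exactly the distance of B in the rest frame of A. In Fermi normal coordinates along the orbit, the metric differs from the flat one by terms of the order of the curvature times $\rho^2$ (Manasse and Misner 1963). The measured range is therefore

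$$
\rho\left[1+O\!\left(\frac{n^2\rho^2}{c^2}\right)\right]. \tag{27}
$$

The correction vanishes in the limit in which eqs. (14) and (15) hold. At $\rho=100$ km, $n^2\rho^2/c^2=1.4\times10^{-13}$, or $2\times10^{-4}\,\epsilon$.

## 5. Summary and conclusions

We have shown that the range of one pair of satellites near a closed polar orbit determines the rotation of the pair relative to local gyroscopes. This yields two observables that vanish for every Newtonian zonal field and equal the geodetic precession in GR. They cannot be absorbed by the constants of the relative orbit, they are not aliased by zonals of any degree, and they use no gravity model that could carry an imprint. Together they determine $\gamma$ and $\beta$.

For GRACE itself the outcome is negative. The reported Lense–Thirring drift is removed by a sub-micrometre change of semimajor axis. About a spherical Earth, the Schwarzschild signal of a coplanar tandem of similar dimensions falls to about 1 nm after refitting. A pair with a few kilometres of radial and out-of-plane relative motion instead accumulates a signal of several centimetres in three months.

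The exact statements hold to first order in the separation, with one satellite on the closed orbit. For a real pair, the finite separation and any free eccentricity of that satellite produce Newtonian corrections much larger than the signal. These must be computed or fitted with an orbit model, and zonal errors can re-enter through them. We have evaluated this effect for the secular part of $\Psi_2$, but not for $\Psi_1$. A forecast for an actual mission would also have to include tesseral harmonics, time-varying gravity and instrumental errors.
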